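# Purifications in the compression of mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source of mixed quantum states can be compressed by replacing long words of signals with extensions of small entropy, and this method is known to be optimal. In 1999 M. Horodecki asked whether the extensions can be taken to be pure. We show that they cannot. There are explicit sources in dimension $d$ for which purifications cost $2\log d-O(\log\log d)$ per signal, although $\log d$ suffices. The factor $2$ and the order of the correction are best possible. Purifications already fail for three states of a qubit, but they never fail for commuting states. The lower bounds come from an additive inequality for the entropy of an ensemble of purifications.

## Introduction, summary of results

This paper concerns the cost of transmitting a sequence of mixed states whose names are known to the sender. Hilbert spaces are finite dimensional, logarithms are natural, and $S$ is the von Neumann entropy. An **ensemble** on a Hilbert space $B$ is a finite family $\mathcal E=\{p_x,\rho_x:x\in X\}$ of states $\rho_x$, called signals, with probabilities $p_x>0$. We write

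$$
\rho=\sum_xp_x\rho_x,\qquad s=\sum_xp_xS(\rho_x),\qquad \chi=S(\rho)-s. \tag{0.1}
$$

We call $S(\rho)$ the **entropy** of $\mathcal E$, and $\chi$ is its Holevo quantity. The ensemble $\mathcal E^n$ consists of the product states $\rho_w=\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$, indexed by words $w\in X^n$, with product probabilities $p_w$.

An **extension** of $\mathcal E$ is an ensemble $\{p_x,\omega_x\}$ on some $B\otimes U$ such that $\operatorname{tr}_U\omega_x=\rho_x$ for every $x$. It is a **purification** if every $\omega_x$ is a vector state. Let $e(\mathcal E)$ be the infimum of the entropies of all extensions, and $e_0(\mathcal E)$ the infimum over purifications. Both are subadditive on tensor powers, so we can define

$$
R=\lim_{n}\frac{e(\mathcal E^n)}n=\inf_n\frac{e(\mathcal E^n)}n,\qquad
P=\lim_{n}\frac{e_0(\mathcal E^n)}n=\inf_n\frac{e_0(\mathcal E^n)}n. \tag{0.2}
$$

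In **visible compression** the sender assigns to each word $w$ a state of a small system, and the receiver applies a fixed channel in order to recover $\rho_w$. The average fidelity must tend to $1$. Horodecki [11] identified the optimal rate with $R$. The number $P$ is the optimal rate when the transmitted states are required to be pure (see section 1).

**Proposition 0.3.** *For every ensemble, $\chi\le R\le S(\rho)$ and*

$$
R\le P\le 2R-\chi\le S(\rho)+s.
$$

*proof.* We show first that $P\le S(\rho)+s$. Let $\lambda_1(w)\ge\lambda_2(w)\ge\dots$ be the eigenvalue list of $\rho_w$, with orthonormal eigenvectors $u_j(w)$. Purify $\rho_w$ by $\sum_j\lambda_j(w)^{1/2}u_j(w)\otimes e_j$, where $(e_j)$ is a fixed orthonormal basis. The second marginal of this vector depends only on the eigenvalue list, so it takes at most $(n+1)^{|X|}$ values. The average of these marginals therefore has entropy at most $ns+|X|\log(n+1)$. By subadditivity of $S$,

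$$
e_0(\mathcal E^n)\le nS(\rho)+ns+|X|\log(n+1).
$$

Now let $\mathcal F$ be an extension of $\mathcal E^n$ with entropy $S'$. Data processing gives $S'\ge\chi(\mathcal F)\ge n\chi$, hence $R\ge\chi$. Every purification of $\mathcal F^m$ is a purification of $\mathcal E^{nm}$, so the preceding paragraph, applied to $\mathcal F$, gives

$$
nP(\mathcal E)\le P(\mathcal F)\le 2S'-\chi(\mathcal F)\le 2S'-n\chi .
$$

Thus $P\le 2R-\chi$. The inequalities $R\le P$ and $R\le S(\rho)$ are immediate from the definitions. ∎

Three questions about purifications were posed at the end of [11].

1) Can the optimal rate be achieved by purifications, so that $P=R$?
2) Does every ensemble have a purification whose entropy is at most $S(\rho)$?
3) If not, is this true asymptotically for typical words, so that $P\le S(\rho)$?

We will see that all three answers are negative, and that the upper bound in Proposition 0.3 can be nearly attained.

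*Remarks.* Compression by purifications goes back to [10] and [4]. It consists of purifying the signals and applying Schumacher's theorem [20], and in the examples of [4] it improves on the rate $S(\rho)$. The formula for $R$ is sometimes quoted with purifications in place of extensions ([12, section 5], [9]). Our results show that this version is false. They do not affect the main theorem of Hayashi [9], which identifies $R$ with a regularized entanglement of purification [21].

The earlier lower bounds known to us are the Holevo bound [4], [10] and bounds on regularized entanglement of purification such as those of [5] and [1]. These are all bounds on $R$. Since $R\le S(\rho)$, none of them can decide the questions above.

Our main examples are defined as follows. Let $1\le k\le d$, and let $X$ be the set of all $d\times k$ matrices with entries $\pm1$, with the uniform distribution. For each $g\in X$ fix an isometry $V_g:\mathbb C^k\to\mathbb C^d$ such that $g=V_g(g^*g)^{1/2}$, and put

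$$
\rho_g=\tfrac1kV_gV_g^*. \tag{0.4}
$$

When $g$ has full rank, $\rho_g$ is the normalized projection on its range. We denote this ensemble by $\mathcal E_{d,k}$.

**Theorem A.** *Let $d\ge150$ and $1\le k\le d/(\log d)^2$. Then*

$$
\log(dk)-\log\log d-12\le P(\mathcal E_{d,k})\le\log(dk).
$$

The same source can be sent at rate $\log d$ with no coding at all. Taking $k$ as large as the theorem permits, we obtain the worst possible behavior.

**Corollary 1.** *Let $P_d$ be the supremum of $P$ over all ensembles on $\mathbb C^d$. For $d\ge150$,*

$$
2\log d-3\log\log d-13\le P_d\le2\log d-\tfrac12\log\log d.
$$

*In particular, $2$ is the best constant $C$ in each of the inequalities $P\le CR$ and $P\le CS(\rho)$.*

**Corollary 2.** *For $d\ge150$ and $k=\lfloor d/(\log d)^2\rfloor$, the ensemble $\mathcal E_{d,k}$ satisfies*

$$
\chi\le2\log\log d+1,\qquad R\ge\log d-\tfrac32\log\log d-7.
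$$

*Remarks.* These results are proved in section 3. Corollary 2 is a by-product concerning unrestricted codes. We do not claim that the inequality $R>\chi$ is new in itself; attainment of the Holevo rate is the subject of [18] (see also [23]). Incompressibility of a *single* signal was studied in [3], and Kundu and Lalonde [13] proved that the ensemble of all normalized rank $k$ projections cannot be shortened by more than a bounded number of qubits. In Corollary 2 the blocks may be arbitrarily long.

Large dimension is not needed for a counterexample. Call an ensemble of pure states **connected** if its signals span $B$ and cannot be divided into two nonempty mutually orthogonal families.

**Theorem B.** *Let $\{q_x,\phi_x\}$ be a connected ensemble of pure states with average $\pi$, and let $\tau$ be any state on $B$. Let $\mathcal E_\epsilon$ emit $\phi_x$ with probability $(1-\epsilon)q_x$ and $\tau$ with probability $\epsilon$, and put $\rho_\epsilon=(1-\epsilon)\pi+\epsilon\tau$. As $\epsilon\to0+$,*

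$$
P(\mathcal E_\epsilon)=S(\rho_\epsilon)+\epsilon S(\tau)-o(\epsilon),\qquad
R(\mathcal E_\epsilon)=S(\rho_\epsilon)-o(\epsilon).
$$

**Corollary 3.** *There is an ensemble of three qubit states for which $P>S(\rho)$. There is no such ensemble with two signals, in any dimension.*

Theorem B is proved in section 4. Both Theorem A and Theorem B are deduced from an inequality that involves only one signal at a time. Given an extension of $\mathcal E$, we evaluate entropies in the state $\sum_xp_x|x\rangle\langle x|\otimes\omega_x$ of $XBU$, and we put

$$
G(\mathcal E)=\inf\,\bigl[S(B|U)+I(X:U)\bigr]. \tag{0.5}
$$

The infimum is over all extensions, with no bound on $\dim U$.

**Theorem C.** *For every ensemble and every $n$ we have $e_0(\mathcal E^n)\ge n\,(s+G(\mathcal E))$. Consequently*

$$
s+G(\mathcal E)\le P\le s+S(\rho).
$$

*Remarks.* Theorem C is proved in section 2. The gap between its two bounds is

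$$
S(\rho)-G(\mathcal E)=\sup\,[I(B:U)-I(X:U)].
$$

This is the expression of Gel'fand and Pinsker [8] for a channel whose state is known to the sender, in the quantum form due to Dupuis [6]. The telescoping argument of section 2 is the one used in their converse theorems. The main work here is to show that the supremum is small in our examples, uniformly in the quantum system $U$.

Finally, question 1) has a positive answer for classical sources.

**Theorem D.** *If the signals commute with each other, then $P=R$.*

## 1. Eigenvalue lists and entropy

In this section we collect the standard facts that will be needed, and we prove two more upper bounds. We use the notation

$$
S(B|U)=S(BU)-S(U),\qquad D(\omega\|\nu)=\operatorname{tr}\omega(\log\omega-\log\nu),\qquad F(\omega,\nu)=\|\omega^{1/2}\nu^{1/2}\|_1,
$$

and $h$ denotes the binary entropy function. Items without a separate reference can be found in [22].

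**Proposition 1.1.** *Let $d=\dim B$.*

1.1.1. *The two marginals of a vector state have the same nonzero eigenvalue list, hence the same entropy.*

1.1.2. *Relative entropy and mutual information satisfy data processing. The function $S(B|U)$ is concave in the state, and $|S(B|U)|\le\log d$.*

1.1.3. *Every state $\omega$ on $B\otimes U$ satisfies $\omega\le d\,(\mathbf 1\otimes\operatorname{tr}_B\omega)$.*

1.1.4. *$F$ is multiplicative on tensor products, and $1-F\le\frac12\|\omega-\nu\|_1\le\sqrt{1-F^2}$. The angle $\arccos F$ is a metric which channels do not increase. Given a purification of $\nu$ with a large enough auxiliary space, some purification of $\omega$ has overlap $F(\omega,\nu)$ with it.*

1.1.5. *Let two states be at trace distance $\frac12\|\omega-\nu\|_1\le t\le1$. If they act on a space of dimension $N$, their entropies differ by at most $t\log N+\log2$ [2]. If they act on $B\otimes U$, their values of $S(B|U)$ differ by at most $2t\log d+(1+t)h(t/(1+t))$ [24].*

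1.1.6. *If $\nu$ is invertible, then $D(\omega\|\nu)\le\log\operatorname{tr}\bigl[(\omega\nu^{-1/2})^2\bigr]$ [16].*

1.1.7. *For every state $\omega$ of $XBU$ there is a channel $\mathcal R$ from $B$ to $BU$ such that $F(\omega,(\mathrm{id}\otimes\mathcal R)(\omega_{XB}))\ge e^{-I(X:U|B)/2}$ [7].*

For (1.1.1), regard the vector as an operator $L$ and compare $L^*L$ with $LL^*$. For (1.1.3), note that $d^{-1}\mathbf 1\otimes\operatorname{tr}_B\omega$ is the average of the conjugates of $\omega$ by the $d^2$ Weyl unitaries of $B$, one of which is the identity.

The next result shows that allowing small errors does not change $P$.

**Lemma 1.2.** *Let $\psi_w$, $w\in X^n$, be unit vectors in $B^{\otimes n}\otimes U$ with first marginals $\rho'_w$, and put $\eta=\sum_wp_w(1-F(\rho_w,\rho_w'))$. Then*

$$
e_0(\mathcal E^n)\le S\Bigl(\sum_wp_w|\psi_w\rangle\langle\psi_w|\Bigr)+\sqrt{2\eta}\,\log(2|X|^n)+\log2 .
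$$

*proof.* After enlarging $U$, choose purifications of the $\rho_w$ having overlaps $F(\rho_w,\rho'_w)$ with the $\psi_w$. By (1.1.4) and concavity of the square root, the averages of the two families are at trace distance at most $\sqrt{2\eta}$. Both averages are supported in one subspace of dimension at most $2|X|^n$, so (1.1.5) applies. ∎

*Remarks.* Consider a code with pure code states and vanishing error. Replacing its decoder with a Stinespring isometry, we see from Lemma 1.2 that its rate is at least $P$. Conversely, Schumacher compression of purifications approaches the rate $P$ with pure code states.

Nothing is gained by purifying only a set of words of probability $1-o(1)$. One can purify the remaining words arbitrarily, and by (1.1.5) this changes the entropy by $o(n)$. Thus question 3) is indeed the question whether $P\le S(\rho)$.

**Proposition 1.3.** *For every ensemble on $\mathbb C^d$, $d\ge3$, we have $P\le2\log d-\frac12\log\log d$.*

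*proof.* Put $\ell=\log d$ and $t=\ell-s$. Proposition 0.3 gives $P\le2\ell-t$, so we may assume $t<\frac12\log\ell$.

Purify $\rho_x$ by the Hilbert–Schmidt unit vector $\rho_x^{1/2}$. By Jensen's inequality, its squared overlap with $d^{-1/2}\mathbf 1$ is

$$
d^{-1}(\operatorname{tr}\rho_x^{1/2})^2\ge d^{-1}e^{S(\rho_x)},
$$

and the average of the right side is at least $e^{-t}$. The average state of this purification therefore has an eigenvalue $\lambda\ge e^{-t}>\ell^{-1/2}$. It acts on a space of dimension $d^2$, so its entropy is at most

$$
\log2+2(1-\lambda)\ell\le2\ell+\log2-2\sqrt\ell\le2\ell-\tfrac12\log\ell . \qquad ∎
$$

**Proposition 1.4.** *If $\mathcal E$ has two signals, then $e_0(\mathcal E)\le S(\rho)$.*

*proof.* Let $v$ be a unit eigenvector for the largest eigenvalue $\lambda_1$ of $\rho$. Choose purifications $\psi_x\in B\otimes B$ and a unit vector $e\in B$. By applying a unitary to the second factor of each $\psi_x$, we can arrange that $|\langle v\otimes e,\psi_x\rangle|^2=\langle v,\rho_xv\rangle$. The average of the purifications then has rank at most two and an eigenvalue at least $\lambda_1$. Its eigenvalue list majorizes that of $\rho$, so its entropy is at most $S(\rho)$. ∎

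## 2. The purification inequality

A purification of $\mathcal E^n$ may correlate all of the positions, and its auxiliary system is arbitrary. We now extract from it $n$ extensions of $\mathcal E$.

**Theorem C.** *For every ensemble and every $n$ we have $e_0(\mathcal E^n)\ge n\,(s+G(\mathcal E))$. Consequently $s+G(\mathcal E)\le P\le s+S(\rho)$.*

*proof.* Fix a purification of $\mathcal E^n$ on $B_1\cdots B_nE$, and adjoin classical registers $X_1,\dots,X_n$ containing the word. Define

$$
a_i=S(EB_{\le i}\,|\,X_{>i})\quad(0\le i\le n),\qquad U_i=EB_{<i}X_{>i}\quad(1\le i\le n).
$$

The number $a_n$ is the entropy of the purification. For each word, the marginal on $E$ has the same nonzero eigenvalues as $\rho_w$, by (1.1.1). Hence $a_0=ns$.

Since $X_i$ is independent of $X_{>i}$,

$$
\begin{aligned}
a_i-a_{i-1}&=S(B_i|U_i)+S(EB_{<i}|X_{>i})-S(EB_{<i}|X_{\ge i})\\
&=S(B_i|U_i)+I(X_i:EB_{<i}\,|\,X_{>i})\\
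&=S(B_i|U_i)+I(X_i:U_i).
\end{aligned}
$$

Conditionally on $X_i=x$, the state of $B_i$ is $\rho_x$. So the conditional states of $B_iU_i$ form an extension of $\mathcal E$, and $a_i-a_{i-1}\ge G(\mathcal E)$. Summing over $i$ proves the first assertion. The upper bound on $P$ is Proposition 0.3. ∎

## 3. Sign matrices and the factor two

To prove Theorem A we must show that, for every extension of $\mathcal E_{d,k}$, the correlation of $U$ with $B$ is not much larger than its correlation with the name of the signal. We begin with an estimate for a quantum system that knows little about a family of independent signs.

**Lemma 3.1.** *Let $z=(z_1,\dots,z_N)$ be uniformly distributed on $\{\pm1\}^N$. Let $\theta_z$ be states on a Hilbert space $H$, with average $\theta$ and Holevo quantity $J$. For self-adjoint operators $A_1,\dots,A_N$ on $H$,*

$$
\Bigl|\mathbb E\sum_jz_j\operatorname{tr}\theta_zA_j\Bigr|^2\le2J\sum_j\operatorname{tr}\theta A_j^2 .
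$$

*proof.* Put $J_j=I(z_j:H)$. The signs are independent, so the chain rule and data processing give $\sum_jJ_j\le J$.

Fix $j$ and measure $A_j$. Let $a$ be the outcome, and let $m=\mathbb E[z_j\mid a]$. Data processing gives

$$
J_j\ge I(z_j:a)=\mathbb E\bigl[\log2-h\bigl(\tfrac{1+m}2\bigr)\bigr]\ge\tfrac12\,\mathbb E\,m^2 .
$$

Since $\mathbb E\,a^2=\operatorname{tr}\theta A_j^2$, we obtain

$$
|\mathbb E\,z_j\operatorname{tr}\theta_zA_j|=|\mathbb E\,am|\le(2J_j\operatorname{tr}\theta A_j^2)^{1/2}.
$$

Now sum over $j$ and apply the Schwarz inequality. ∎

For the next two lemmas, put $B=\mathbb C^d$, $K=\mathbb C^k$ and $\delta=k/d$, and fix an extension $\{\omega_g\}$ of $\mathcal E_{d,k}$ on $B\otimes U$. Write

$$
\sigma_g=\operatorname{tr}_B\omega_g,\qquad \omega=\mathbb E\,\omega_g,\qquad\sigma=\mathbb E\,\sigma_g,\qquad \nu=d^{-1}\mathbf 1\otimes\sigma .
$$

By restricting $U$ we may assume that $\sigma$ is invertible. Put

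$$
I=I(X:U),\qquad\Gamma=2+2I+4\log(2d),
$$

and for an operator $T$ on $B\otimes U$ define $N(T)\ge0$ by

$$
N(T)^2=\delta\operatorname{tr}\omega TT^*+\operatorname{tr}\nu T^*T. \tag{3.2}
$$

The two terms correspond to the row and column variances in the noncommutative Khintchine inequality [14].

**Lemma 3.3.** *For every $T$ we have $\operatorname{Re}\operatorname{tr}\omega T\le\Gamma^{1/2}N(T)$.*

*proof.* Purify $\omega_g$ by $\xi_g\in B\otimes U\otimes W$, with $W$ independent of $g$. We suppress identity operators on the remaining tensor factors. The marginal of $\xi_g$ on $B$ is given by (0.4), so $\xi_g=V_g\zeta_g$ for a unit vector $\zeta_g\in K\otimes U\otimes W$. The marginals of $\zeta_g$ on $K$ and on $U$ are $k^{-1}\mathbf 1$ and $\sigma_g$. We have

$$
\operatorname{tr}\omega T=d^{-1/2}\,\mathbb E\langle\xi_g,Tg\zeta_g\rangle+\mathbb E\langle T^*\xi_g,(V_g-d^{-1/2}g)\zeta_g\rangle . \tag{3.4}
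$$

Consider the second term. Using $|1-t|\le|1-t^2|$ for $t\ge0$, we find that

$$
\|(V_g-d^{-1/2}g)\zeta_g\|^2=\frac1k\operatorname{tr}\bigl(\mathbf 1-(g^*g/d)^{1/2}\bigr)^2\le\frac1k\operatorname{tr}(\mathbf 1-g^*g/d)^2 .
$$

The matrix $g^*g/d$ has diagonal entries $1$, and each of its other entries has mean square $1/d$. So the right side has expectation $(k-1)/d\le\delta$. Since $\mathbb E\|T^*\xi_g\|^2=\operatorname{tr}\omega TT^*$, the second term of (3.4) has modulus at most $N(T)$.

For the first term, let $\theta_g$ be the marginal on $(B\oplus K)\otimes U$ of the unit vector $2^{-1/2}(\xi_g\oplus\zeta_g)$, and let $\theta=\mathbb E\,\theta_g$. The marginal of $\theta_g$ on $U$ is $\sigma_g$. By (1.1.2), the Holevo quantity of $\{\theta_g\}$ therefore satisfies

$$
J\le I+2\log(d+k)\le I+2\log(2d).
$$

Let $e_{ab}:K\to B$ be the matrix units, so that $g=\sum g_{ab}e_{ab}$, and put

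$$
A_{ab}=\begin{pmatrix}0&Te_{ab}\\(Te_{ab})^*&0\end{pmatrix}.
$$

Then

$$
\sum_{a,b}g_{ab}\operatorname{tr}\theta_gA_{ab}=\operatorname{Re}\langle\xi_g,Tg\zeta_g\rangle .
$$

Moreover, $\sum e_{ab}e_{ab}^*=k\mathbf 1$ and $\sum e_{ab}^*T^*Te_{ab}=\mathbf 1_K\otimes\operatorname{tr}_B(T^*T)$, so

$$
\sum_{a,b}\operatorname{tr}\theta A_{ab}^2=\tfrac12\bigl(k\operatorname{tr}\omega TT^*+\operatorname{tr}(\mathbf 1\otimes\sigma)T^*T\bigr)=\tfrac d2N(T)^2 .
$$

By Lemma 3.1, the real part of the first term of (3.4) is at most $J^{1/2}N(T)$. It remains to observe that $(1+J^{1/2})^2\le2+2J\le\Gamma$. ∎

We now convert this estimate into a bound on relative entropy. The choice of $T$ below is the optimizer in a variational formula of Pusz and Woronowicz [19], and the random variable $Z$ is that of Nussbaum and Szkoła [17].

**Lemma 3.5.** $D(\omega\|\nu)\le\log\Gamma+2\delta\Gamma\log d+\delta$.

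*proof.* Diagonalize $\omega=\sum_i\lambda_i|u_i\rangle\langle u_i|$ and $\nu=\sum_j\mu_j|v_j\rangle\langle v_j|$, omitting the terms with $\lambda_i=0$. Let $Z$ take the value $\lambda_i/\mu_j$ with probability $\lambda_i|\langle u_i,v_j\rangle|^2$. Then

$$
\mathbb E\log Z=D(\omega\|\nu),\qquad \mathbb E\,Z=\operatorname{tr}\omega^2\nu^{-1}\le\|\omega^{1/2}\nu^{-1}\omega^{1/2}\|\le d^2,
$$

where the last inequality holds because $\omega\le d^2\nu$, by (1.1.3). Take

$$
T=\sum_{i,j}\frac{\lambda_i\langle u_i|v_j\rangle}{\delta\lambda_i+\mu_j}\,|u_i\rangle\langle v_j| .
$$

Both $\operatorname{tr}\omega T$ and $N(T)^2$ are equal to

$$
Q=\sum_{i,j}\frac{\lambda_i^2|\langle u_i,v_j\rangle|^2}{\delta\lambda_i+\mu_j}=\mathbb E\,\frac Z{1+\delta Z}.
$$

Lemma 3.3 therefore gives $Q\le\Gamma$. By Jensen's inequality,

$$
D(\omega\|\nu)=\mathbb E\log\frac Z{1+\delta Z}+\mathbb E\log(1+\delta Z)\le\log\Gamma+\mathbb E\log(1+\delta Z).
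$$

For $u\ge0$ and $L>0$, two applications of $\log y\le y-1$ give

$$
\log(1+u)\le\frac u{1+u}\bigl(1+\log(1+u)\bigr)\le\frac u{1+u}\log L+\frac uL .
$$

Taking $u=\delta Z$ and $L=d^2$, we obtain $\mathbb E\log(1+\delta Z)\le2\delta Q\log d+\delta$. ∎

**Theorem A.** *Let $d\ge150$ and $1\le k\le d/(\log d)^2$. Then*

$$
\log(dk)-\log\log d-12\le P(\mathcal E_{d,k})\le\log(dk).
$$

*proof.* Here $s=\log k$, so the upper bound follows from Proposition 0.3.

Put $\ell=\log d$. Then $\ell>5$ and $\delta\le\ell^{-2}$. For any extension we have $\Gamma\le5\ell+2I$, since $2+4\log2<5$. Hence

$$
\log\Gamma\le\log(5\ell)+\frac{2I}{5\ell},\qquad 2\delta\Gamma\ell\le10+\frac{4I}\ell .
$$

The two coefficients of $I$ add up to less than $1$, and $\log5+10+\delta<12$. So Lemma 3.5 gives

$$
D(\omega\|\nu)\le I+\log\ell+12 .
$$

Since $S(B|U)=\ell-D(\omega\|\nu)$, it follows that $G(\mathcal E_{d,k})\ge\ell-\log\ell-12$. Now apply Theorem C. ∎

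*proof of Corollaries 1 and 2.* For $k=\lfloor d/\ell^2\rfloor$ we have $k\ge d/(2\ell^2)$. Theorem A gives

$$
P\ge2\ell-3\log\ell-13,
$$

and the upper bound on $P_d$ is Proposition 1.3. Since $R\le S(\rho)\le\ell$, both $P/R$ and $P/S(\rho)$ tend to $2$ along this family. Neither ratio can exceed $2$, by Proposition 0.3. The same proposition gives $R\ge P/2$, while $\chi\le\ell-\log k\le2\log\ell+\log2$. ∎

## 4. Rare mixed signals

We use the notation of Theorem B, with $d=\dim B$. The average $\pi$ is invertible, because the pure signals span $B$. The members of an extension of $\mathcal E_\epsilon$ are product states $\phi_x\otimes\sigma_x$, together with one state $\omega_*$ whose marginal on $B$ is $\tau$. Put

$$
\sigma_*=\operatorname{tr}_B\omega_*,\qquad\omega'=\sum_xq_x\phi_x\otimes\sigma_x,\qquad\sigma'=\sum_xq_x\sigma_x,\qquad\sigma=(1-\epsilon)\sigma'+\epsilon\sigma_* .
$$

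The trivial extension gives the value $S(\rho_\epsilon)$ in (0.5). In computing $G(\mathcal E_\epsilon)$ we may therefore restrict attention to extensions that do at least as well, that is, to those satisfying

$$
I(X:U)\le I(B:U). \tag{4.1}
$$

**Lemma 4.2.** *As $\epsilon\to0$, we have $\|\omega'-\pi\otimes\sigma\|_1\to0$, uniformly over all extensions satisfying (4.1).*

*proof.* By the chain rule and (4.1),

$$
I(X:U|B)=I(X:U)+I(B:U|X)-I(B:U)\le I(B:U|X)\le2\epsilon\log d .
$$

The last inequality holds because only the signal $\tau$ contributes to $I(B:U|X)$.

Let $\mathcal R$ be the channel of (1.1.7). The register $X$ is classical, so the fidelity in (1.1.7) is the average of the fidelities for the individual signals. This average is at least $d^{-\epsilon}\ge1-\epsilon\log d$. Hence for each pure signal,

$$
1-F(\phi_x\otimes\sigma_x,\mathcal R(\phi_x))\le\frac{\epsilon\log d}{(1-\epsilon)q_x}.
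$$

The triangle inequality and the contractivity of the angle in (1.1.4) now give

$$
\arccos\bigl(F(\phi_x,\phi_y)F(\sigma_x,\sigma_y)\bigr)\le\arccos F(\phi_x,\phi_y)+o(1),
$$

with an error that does not depend on the extension. If $\phi_x$ and $\phi_y$ are not orthogonal, it follows that $F(\sigma_x,\sigma_y)\to1$, and so $\|\sigma_x-\sigma_y\|_1\to0$. By connectedness the last conclusion holds for all pairs. Since $\|\sigma-\sigma'\|_1\le2\epsilon$, the lemma follows. ∎

The next lemma bounds the correlation produced by a small admixture of an arbitrary state.

**Lemma 4.3.** *There is a constant $C$, depending only on $\pi$, with the following property. Let $\sigma$ be a state on $U$, let $\omega_*$ be a state on $B\otimes U$ with second marginal $\sigma_*$, and let $m\ge1$. Then the state $\theta=(m\,\pi\otimes\sigma+\omega_*)/(m+1)$ satisfies*

$$
(m+1)\,I(B:U)_\theta\le D(\sigma_*\|\sigma)+C/m .
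$$

*proof.* Put $\kappa=m\sigma+\sigma_*$ and restrict $U$ to the support of $\kappa$. Let

$$
\nu=\frac{\pi\otimes\kappa}{m+1},\qquad Y=\omega_*-\pi\otimes\sigma_*,\qquad c=d\,\|\pi^{-1}\| .
$$

Then $\theta=\nu+Y/(m+1)$ and $\operatorname{tr}Y=0$. By (1.1.3) we have $\pm Y\le c\,\pi\otimes\sigma_*$.

Since $\nu$ is a product state, $I(B:U)_\theta\le D(\theta\|\nu)$. By (1.1.6) and $\log(1+t)\le t$,

$$
I(B:U)_\theta\le(m+1)^{-2}\operatorname{tr}\bigl[(\nu^{-1/4}Y\nu^{-1/4})^2\bigr].
$$

If $Y'$ and $Y''$ are self-adjoint and $\pm Y'\le Y''$, then $\operatorname{tr}Y'^2\le\operatorname{tr}Y''^2$, because $\operatorname{tr}(Y''-Y')(Y''+Y')\ge0$. We may therefore replace $Y$ with $c\,\pi\otimes\sigma_*$ in the preceding bound. This gives

$$
(m+1)\,I(B:U)_\theta\le c^2\operatorname{tr}\sigma_*A,\qquad A=\kappa^{-1/2}\sigma_*\kappa^{-1/2}.
$$

We have $0\le A\le\mathbf 1$ and $\operatorname{tr}\kappa A=1$, so $b=\operatorname{tr}\sigma A$ is at most $1/m$. Apply data processing for the measurement $\{A,\mathbf 1-A\}$, and then the classical variational inequality for relative entropy with the function taking the values $c^2$ and $0$. We obtain

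$$
c^2\operatorname{tr}\sigma_*A\le D(\sigma_*\|\sigma)+\log\bigl(1-b+be^{c^2}\bigr)\le D(\sigma_*\|\sigma)+e^{c^2}/m . \qquad ∎
$$

**Theorem B.** *As $\epsilon\to0+$,*

$$
P(\mathcal E_\epsilon)=S(\rho_\epsilon)+\epsilon S(\tau)-o(\epsilon),\qquad
R(\mathcal E_\epsilon)=S(\rho_\epsilon)-o(\epsilon).
$$

*proof.* Put $f(t)=S(\rho_t)$. This function is differentiable at $0$, because $\pi$ is invertible. Fix $m\ge1$, let $(m+1)\epsilon<1$, and consider an extension satisfying (4.1). Its average state is

$$
(1-\epsilon)\omega'+\epsilon\omega_*=(1-(m+1)\epsilon)\,\omega'+(m+1)\epsilon\,\theta',\qquad\theta'=\frac{m\omega'+\omega_*}{m+1}. \tag{4.4}
$$

Let $I'=\sum_xq_xD(\sigma_x\|\sigma')$ be the Holevo quantity of $\{q_x,\sigma_x\}$. The state $\omega'$ is obtained by preparing $\phi_x$ from the classical label $x$. Data processing therefore gives

$$
S(B|U)_{\omega'}\ge f(0)-I'. \tag{4.5}
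$$

By Lemma 4.2, the state $\theta'$ is at distance $o(1)$ from the state $\theta$ of Lemma 4.3, whose marginal on $B$ is $\rho_{1/(m+1)}$. By (1.1.5) and Lemma 4.3,

$$
(m+1)\,S(B|U)_{\theta'}\ge(m+1)f\bigl(\tfrac1{m+1}\bigr)-D(\sigma_*\|\sigma)-C/m-o(1). \tag{4.6}
$$

Here $m$ is fixed, and the error is uniform in the extension. Finally,

$$
I(X:U)=(1-\epsilon)\sum_xq_xD(\sigma_x\|\sigma)+\epsilon D(\sigma_*\|\sigma)\ge(1-\epsilon)I'+\epsilon D(\sigma_*\|\sigma). \tag{4.7}
$$

Apply concavity of conditional entropy to (4.4), insert (4.5) and (4.6), and add (4.7). The terms containing $D(\sigma_*\|\sigma)$ cancel, and $I'$ is left with the nonnegative coefficient $m\epsilon$. Taking the infimum over extensions, we find that

$$
G(\mathcal E_\epsilon)\ge f(0)+\epsilon\Bigl[(m+1)\Bigl(f\bigl(\tfrac1{m+1}\bigr)-f(0)\Bigr)-\frac Cm\Bigr]-o(\epsilon).
$$

As $m\to\infty$, the quantity in square brackets tends to $f'(0)$. Hence $G(\mathcal E_\epsilon)\ge f(\epsilon)-o(\epsilon)$.

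Since $s=\epsilon S(\tau)$, Theorem C gives the formula for $P$. The formula for $R$ follows from the inequalities $(P+\chi)/2\le R\le S(\rho_\epsilon)$ of Proposition 0.3, because $\chi=S(\rho_\epsilon)-\epsilon S(\tau)$. ∎

*proof of Corollary 3.* Take the pure states $|0\rangle$ and $(|0\rangle+|1\rangle)/\sqrt2$ with equal weights, and let $\tau=\frac12\mathbf 1$. By Theorem B,

$$
P(\mathcal E_\epsilon)-S(\rho_\epsilon)=\epsilon\log2-o(\epsilon),
$$

which is positive for small $\epsilon$. The second assertion is Proposition 1.4. ∎

## 5. Commuting signals

If the signals commute, the receiver only has to reproduce a probability distribution. A mixed code state can then be replaced by a small sample of random vectors, as in Maurey's empirical method [15], and the sample can be purified at negligible cost.

**Theorem D.** *If the signals commute with each other, then $P=R$.*

*proof.* It suffices to prove that $P(\mathcal E)\le e(\mathcal E)$ for every commuting ensemble. Indeed, applying this to $\mathcal E^m$ and using $P(\mathcal E^m)=mP(\mathcal E)$ gives $P\le R$.

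Fix an extension $\{p_x,\omega_x\}$ on $M=B\otimes U$, with average $\omega$. For $w\in X^n$, diagonalize the product state $\omega_w=\sum_j\lambda_j|u_j\rangle\langle u_j|$. Let $z_{rj}$, $1\le r\le n$, be independent and uniformly distributed on the unit circle, and define unit vectors

$$
\xi_{w,r}=\sum_jz_{rj}\lambda_j^{1/2}u_j,\qquad\psi_w=n^{-1/2}\sum_{r=1}^n\xi_{w,r}\otimes e_r\in M^{\otimes n}\otimes\mathbb C^n .
$$

The marginal of $\psi_w$ on $M^{\otimes n}$ has expectation $\omega_w$. By subadditivity and concavity of entropy,

$$
\mathbb E\,S\Bigl(\sum_wp_w|\psi_w\rangle\langle\psi_w|\Bigr)\le nS(\omega)+\log n . \tag{5.1}
$$

Let $b$ run over an orthonormal basis of $B^{\otimes n}$ that diagonalizes every $\rho_w$. Let $Q_b$ be the projection $|b\rangle\langle b|$, acting on the factor $B^{\otimes n}$, and put

$$
\mu_w(b)=\langle b,\rho_wb\rangle,\qquad\mu_w'(b)=\langle\psi_w,Q_b\psi_w\rangle=\frac1n\sum_r\langle\xi_{w,r},Q_b\xi_{w,r}\rangle .
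$$

The matrix $H_{ij}=(\lambda_i\lambda_j)^{1/2}\langle u_i,Q_bu_j\rangle$ is positive and has trace $\mu_w(b)$. Each summand $\langle\xi_{w,r},Q_b\xi_{w,r}\rangle$ therefore has mean $\mu_w(b)$ and variance

$$
\sum_{i\ne j}|H_{ij}|^2\le\mu_w(b)^2 .
$$

The summands are independent, so $\mathbb E\|\mu'_w-\mu_w\|_1\le n^{-1/2}$.

Now apply to every $\psi_w$ the isometry $b\mapsto b\otimes b$, and regard the new copy as part of the auxiliary system. The entropy in (5.1) is unchanged, and the marginal on $B^{\otimes n}$ becomes the diagonal state with entries $\mu'_w(b)$. By (1.1.4), the error $\eta$ of Lemma 1.2 satisfies $\mathbb E\sqrt{2\eta}\le n^{-1/4}$. Taking expectations in that lemma, we obtain

$$
e_0(\mathcal E^n)\le nS(\omega)+\log n+n^{-1/4}\log(2|X|^n)+\log2 .
$$

Dividing by $n$ and letting $n\to\infty$ gives $P\le S(\omega)$. Since the extension was arbitrary, $P(\mathcal E)\le e(\mathcal E)$. ∎
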